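\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def \Z {{\bf Z}}
\def \R {{\bf R}}
\def \C {{\bf C}}
\def \E {{\cal E}}
\def \S {{\cal S}}
\def \O {{\cal O}}
\def \Tr {{\rm Tr}}
\def \del {\partial}
\def \dag {\dagger}
\def \th {\theta}
\def \om {\omega}
\def \a {\alpha}
\def \g {\gamma}

\begin{document}

\begin{titlepage}
\begin{center}
\vskip .5in
\textbf{\large Twisted Bundles On Quantum Orbifolds \\
and Non-BPS Ground States in Matrix Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .5in

\begin{abstract}
We study the M(atrix) model on the orbifolds $T^2/\Z_k$, $k=2,3,4,6$,
with an irrational three-form background $\th$. In contrast to the torus,
most topological sectors contain no BPS state. We determine the classical
ground state of every sector. Its energy is given by a formula built on the
root system $D_4$, $E_6$, $E_7$ or $E_8$, and it respects the
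$SL(2,\Z)_N$ duality. A non-BPS ground state is unique up to gauge
transformations, there are no metastable states, and the same configuration
minimizes the Born-Infeld energy. The energy formula also holds on
orientifolds. At large twisted charge the energy is controlled by the
continued fraction of $\th$.
\end{abstract}
\end{titlepage}

\section{Introduction}

This paper is about the states of lowest energy in the M(atrix) model on a
quantum torus and its orbifolds. Toroidal compactification in a three-form
background leads to super Yang-Mills theory on a quantum torus
$T^2_\th$ \cite{CDS,DH}. Ho \cite{Ho} constructed the twisted bundles of this
theory from boundary conditions on the quantum plane. He computed their BPS
spectrum and showed that it is invariant under the duality $SL(2,\Z)_N$ which
acts on $\th$. The calculation has since been extended to higher dimensional
tori and to the Born-Infeld action \cite{BM,HV,KS1}, and the duality has been
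identified with Morita equivalence \cite{Sch}. On $T^2_\th$ every bundle has a
connection of constant curvature \cite{CR}, so the BPS formula gives the lowest
energy of every topological sector.

On an orbifold this is no longer true. Konechny and Schwarz \cite{KS2,KS3} set
up the model on quantum orbifolds and, for $\Z_2$ and $\Z_4$, described the
bundles which do carry a BPS connection. For given D0- and D2-brane numbers,
however, these are only finitely many out of infinitely many sectors.
Our aim is to find the ground state in all sectors, for $k=2,3,4,6$ and every
irrational $\th$.

A sector is labelled by the brane numbers $(n,m)$ and a twisted charge $x$,
which lies in the root lattice of $D_4$, $E_6$, $E_7$ or $E_8$.
With $r=n-\th m$, we will show that its lowest classical energy is
\begin{equation} \label{main}
H=\frac{RV^2}{2}\left(\frac{(m+\g r)^2}{r}+\Delta\right),\qquad
\Delta=\max_{\tau\in\C}\left(N_\tau(x)-\frac{|m-\tau r|^2}{r}\right).
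\end{equation}
The first term is the magnetic part of the spectrum in \cite{Ho}, and $N_\tau$
is the support function of an explicit polytope, defined in (\ref{Ntau}).
The ground state also minimizes every other convex function of the curvature.
Thus the ground states found with the Yang-Mills energy are unchanged in the
static Born-Infeld theory, a question raised for the torus at the end of \cite{Ho}.

Two problems have to be solved. The first is to bound the energy of an arbitrary
connection in a sector where the BPS bound is not attained. We adapt the argument
of Atiyah and Bott \cite{AB}, using Polishchuk's classification of holomorphic
bundles on the quantum torus and its orbifolds \cite{P1,P2}. This reduces the
question to splitting a charge into BPS charges. Such splittings also label the
classical solutions on the torus \cite{Rie,PSz}.

The second problem is to find the best splitting. We show that exactly one
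splitting has no tachyon. It is the analogue of the canonical decomposition of
Kac and Schofield, which has been studied for weighted projective lines and
tubular algebras in \cite{CB,GS,BG}. Those works do not consider the energy.

For commutative orbifolds the vacuum problem was recently studied by Kojima and
Ushijima \cite{KU}. For $k=2,3$ and a simply connected gauge group they express
the energy as a distance in the group. For $SU(n)$ on $T^2/\Z_2$ they evaluate it
and show that the magnetized vacuum is unique. Their method uses holonomies
around fixed points, which a quantum orbifold does not have. Moreover, $x$ is
bounded by the rank in the commutative case, while for irrational $\th$ it is
unrestricted. We find that $\Delta$ grows like $|x|^4$ precisely when $\th$ is
badly approximable, and that in general its growth determines the irrationality
exponent of $\th$.

In Sec.\ref{comp} we set up the compactification. In Sec.\ref{class} we describe
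the charge lattice of the classical orbifold, and in Sec.\ref{quant} we derive the
energy bound on the quantum orbifold. The ground states are found in
Sec.\ref{ground}. In Sec.\ref{spec} we derive (\ref{main}), check the duality, and
discuss large charges and orientifolds.

\section{Matrix Compactification On Orbifold} \label{comp}

Let $V$ be the area of the torus and put $Z=\sqrt{\pi/V}\,(X_1+iX_2)$.
In these units let $\Lambda\subset\C$ be the lattice of translations, assumed
invariant under $\om=e^{2\pi i/k}$. The quotient conditions are \cite{HW,KS2}
\begin{equation} \label{QC}
U_\ell^{\dag}ZU_\ell=Z+\ell,\qquad W^{\dag}ZW=\om Z,\qquad \ell\in\Lambda,
\end{equation}
where the unitary operators $U_\ell$ and $W$ satisfy
\begin{equation}
U_\ell U_{\ell'}=e^{i\pi\th\det(\ell,\ell')}U_{\ell+\ell'},\qquad
WU_\ell W^{\dag}=U_{\om\ell},\qquad W^k=1.
\end{equation}
The determinant is taken in a basis of $\Lambda$. Throughout, $\th$ is irrational.

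By a bundle $\E$ we mean a finitely generated projective module over the algebra
$A_\th$ of smooth series in the $U_\ell$, with an action of $W$ and an invariant
Hermitian metric. A connection is a solution $Z$ of (\ref{QC}) on $\E$.
Up to a constant it is the combination $D_1+iD_2$ of covariant derivatives.
Connections exist, by averaging over $\Z_k$, and any two differ by an endomorphism
$a$ with $W^{\dag}aW=\om a$. The curvature is $F=[Z,Z^{\dag}]$.
We fix the sign of $\th$ and the normalization of the trace as in \cite{Ho}, so that
\begin{equation}
\Tr\,1=r=n-\th m>0,\qquad \Tr F=m,\qquad n,m\in\Z.
\end{equation}
One has $\Tr[Z,\phi]=0$ for every endomorphism $\phi$.
We write $z=(n,m)$ and call $\mu=m/r$ the slope.

The kinetic terms of the Hamiltonian, and the terms containing the transverse
matrices $X_a$, are nonnegative. They vanish for static configurations with $X_a=0$.
The total electric flux and momentum along the torus are rotated by $\Z_k$ and are
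projected out. What remains is
\begin{equation} \label{Ham}
H=\frac{RV^2}{2}\Tr(F+\g)^2
=\frac{RV^2}{2}\left(\frac{(m+\g r)^2}{r}+\Tr(F-\mu)^2\right).
\end{equation}
Here $R$ is the light-cone radius, $\g$ is the magnetic background of \cite{Ho},
and an overall numerical constant is suppressed. So $\Delta$ in (\ref{main}) is the
minimum of $\Tr(F-\mu)^2$. Following \cite{KS3} we call a connection BPS if $F=\mu$.
To preserve supersymmetry $\Z_k$ must also rotate a transverse plane, but this has
no effect on configurations with $X_a=0$.

For a module map $\phi$ from $(\E,Z)$ to $(\E',Z')$ let
\begin{equation}
\del\phi=Z'\phi-\phi Z,\qquad \del^{\dag}\phi=Z'^{\dag}\phi-\phi Z^{\dag}.
\end{equation}
These operators are adjoint for the norm $\|\phi\|^2=\Tr\,\phi^{\dag}\phi$.
We call $\phi$ holomorphic if $\del\phi=0$, and parallel if also $\del^{\dag}\phi=0$.
Let $H^0(\E,\E')$ be the space of holomorphic maps with $W'^{\dag}\phi W=\phi$.
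Let $H^1(\E,\E')$ be the space of maps $a$ with $W'^{\dag}aW=\om a$ and
$\del^{\dag}a=0$. The operator $\del$ is elliptic \cite{P1}. Both spaces are finite
dimensional, and the index
\begin{equation}
\chi(\E,\E')=\dim H^0(\E,\E')-\dim H^1(\E,\E')
\end{equation}
depends only on the topological classes.

Since $[\del,\del^{\dag}]\phi=F'\phi-\phi F$, for two BPS connections we have
\begin{equation}
\|\del^{\dag}\phi\|^2-\|\del\phi\|^2=(\mu'-\mu)\|\phi\|^2.
\end{equation}
This has three consequences.
\begin{enumerate}
\item[(V1)] If $\mu>\mu'$, there is no nonzero holomorphic map, and $\chi=-\dim H^1\leq 0$.
\item[(V2)] If $\mu=\mu'$, every holomorphic map is parallel.
\item[(V3)] If $\mu<\mu'$, then $H^1=0$ and $\chi\geq 0$.
\end{enumerate}
The statements about holomorphic maps hold whether or not the maps commute with $W$.
By (V2), $H^0(\E,\E)$ is a finite dimensional $*$-algebra for a BPS bundle.
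Its minimal projections split $\E$ into irreducible BPS bundles. Each of these has
$H^0=\C$, and hence index at most one with itself. Two irreducible BPS bundles of
the same slope either are gauge equivalent or have $H^0=0$.

\section{Twisted Bundles On Classical Orbifold} \label{class}

The charge lattice will turn out to be independent of $\th$, so we first recall it
in the classical case \cite{GL,P2}. Let $K$ be the Grothendieck group of
$\Z_k$-equivariant coherent sheaves on an elliptic curve. Here $z=(n,m)$ is the rank
and degree, and $\chi$ is the equivariant Euler form.

The special orbits $P_a$ of $\Z_k$ have stabilizers of orders
\begin{equation}
(k_a)=(2,2,2,2),\quad (3,3,3),\quad (2,4,4),\quad (2,3,6)
\end{equation}
for $k=2,3,4,6$. A basis of $K$ consists of the class $\delta$ of a generic orbit,
the class $\a_0$ of $\O$, and the classes $\a_{a,j}$ of $\O(jP_a)/\O((j-1)P_a)$
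for $1\leq j<k_a$. So $K$ has rank $6,8,9,10$, and
\begin{equation}
z(\delta)=(0,k),\qquad z(\a_0)=(1,0),\qquad z(\a_{a,j})=(0,k/k_a).
\end{equation}

Consider the symmetric form $\chi(v,v')+\chi(v',v)$. The class $\delta$ is orthogonal
to everything. The $\a$'s are the nodes of a star-shaped affine Dynkin diagram, with
center $\a_0$ and arms $\a_{a,1},\a_{a,2},\ldots$. The form is therefore positive
semidefinite. Its radical $K_{\rm rad}$ is spanned by $\delta$ and the null root
\begin{equation}
\delta'=k\a_0+\sum_{a,j}k\left(1-\frac{j}{k_a}\right)\a_{a,j},
\qquad z(\delta')=(k,k^2).
\end{equation}
Thus $z$ maps $K_{\rm rad}$ isomorphically onto $k\Z^2$.

The quotient $Q=K/K_{\rm rad}$ is the root lattice of $D_4,E_6,E_7,E_8$ respectively.
Let $\Phi\subset Q$ be the set of roots, and let the twisted charge $x$ be the image of
$v$ in $Q$. Reducing $z$ modulo $k$ gives a homomorphism $h:Q\rightarrow(\Z/k)^2$, with
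$h(\a_0)=(1,0)$ and $h(\a_{a,j})=(0,k/k_a)$. We obtain
\begin{equation} \label{K}
K=\{(z,x)\in\Z^2\times Q:\ z\equiv h(x)\ {\rm mod}\ k\},\qquad
\chi(v,v)=\frac12\,x\cdot x.
\end{equation}
In particular $\chi(v,v)\leq 0$ implies $v\in K_{\rm rad}$.

Write $z\wedge z'=nm'-mn'$. A class $d$ induced from a non-equivariant class satisfies
\begin{equation} \label{rad}
\chi(d,v)=-\chi(v,d)=\frac1k\,z(d)\wedge z(v),
\end{equation}
by adjunction and the Riemann-Roch theorem. Induced classes realize every
$z\in k\Z^2$, so (\ref{rad}) holds for all $d\in K_{\rm rad}$.

We will also use the following known symmetry \cite{LM,BS}.
For every $M\in SL(2,\Z)$ there is an automorphism of $K$ which preserves $\chi$ and
acts on $z$ by $M$. One consequence is that, for each primitive $z_0\in\Z^2$, the set
\begin{equation} \label{span}
\Phi(z_0)=\{\rho\in\Phi:\ h(\rho)\in\Z z_0\ {\rm mod}\ k\}
\end{equation}
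spans $Q\otimes\R$. For $z_0=(0,1)$ this is clear, because it contains all the
$\a_{a,j}$, and the general case follows by applying $M$.
Since $\Phi(z_0)=-\Phi(z_0)$, nonnegative coefficients suffice.

For $k=2$ everything can be written down directly. The roots are $\pm e_i\pm e_j$ in
$\Z^4$. The value of $h$ is $(0,1)$ for $\{i,j\}=\{1,2\},\{3,4\}$, it is $(1,0)$ for
$\{1,4\},\{2,3\}$, and it is $(1,1)$ for the other two pairs. The index is
\begin{equation} \label{chi2}
\chi(v,v')=\frac12\left(z\wedge z'+x\cdot x'\right).
\end{equation}

For a classical vector bundle the coefficients of the $\a_{a,j}$ count eigenvalues of
the twist at $P_a$ and lie between $0$ and $n$. This restriction disappears in the
quantum case.

\section{Twisted Bundles On Quantum Orbifold} \label{quant}

Forgetting $W$, call a bundle on $T^2_\th$ standard if it has an irreducible connection
of constant curvature. These are the twisted bundles of \cite{Ho} with coprime $(n,m)$,
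with arbitrary Wilson lines \cite{CR}. We rely on three published results.
\begin{enumerate}
\item[(a)] Every $(\E,Z)$ on $T^2_\th$ is holomorphically isomorphic to a finite direct
sum of bundles, each of which is a repeated extension of one standard bundle by itself
\cite{PS,P1}.
\item[(b)] The bundles $(\E,Z)$ on the orbifold form an abelian category, which is derived
equivalent to the category of equivariant sheaves of Sec.\ref{class}. This identifies the
$K_0$-group of $A_\th\rtimes\Z_k$, together with the index $\chi$, with $K$ \cite{P2}.
\item[(c)] The $C^*$-completion of $A_\th\rtimes\Z_k$ is a simple AF algebra with a unique
trace \cite{ELPW}. Hence each class with $r>0$ is realized by exactly one bundle, up to
isomorphism.
\end{enumerate}
The equivalence in (b) is an equivariant version of one for the torus, which changes
$(n,m)$ by an element of $SL(2,\Z)$. We undo this change by an automorphism of $K$.
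The sectors are then exactly the elements $v=(z,x)$ of (\ref{K}) with $r=n-\th m>0$.
Note that
\begin{equation}
z\wedge z'=rr'(\mu'-\mu).
\end{equation}

We now show that every connection is triangular, with diagonal blocks which can be made
BPS. Let $\mu_1$ be the largest slope of the standard bundles occurring in (a).
Let $\S\subset\E$ be the sum of the images of all holomorphic maps from standard bundles
of slope $\mu_1$. Rotating a standard bundle gives a standard bundle of the same slope,
so $\S$ is preserved by $W$.

By (V1) and (V2), a map from such a standard bundle $T$ lands in the summands built from
$T$ itself. Write their sum as $T\otimes\C^N$, where $Z$ equals $Z_T\otimes 1$ plus a
strictly upper triangular matrix. The last nonzero component of a holomorphic map
$T\rightarrow T\otimes\C^N$ is a holomorphic endomorphism of $T$, and so is a constant.
Choose a basis of these maps whose last nonzero components occupy distinct positions.
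Their images form a sum of copies of $T$, and the remaining coordinates form a
complementary module. The quotient is again a repeated extension of $T$.
Therefore $\S$ is a nonzero direct summand of the module $\E$. It is preserved by $Z$,
and it is holomorphically a sum of standard bundles of slope $\mu_1$.

It follows that $\S$ has a metric of constant curvature. If $Z_\S$ is the restriction of
$Z$, this means that there is a positive invertible endomorphism $g$ of $\S$ with
\begin{equation} \label{metric}
[Z_\S,\ g^{-1}Z_\S^{\dag}g]=\mu_1.
\end{equation}
The endomorphism $W^{\dag}gW$ is another solution. By (V2), applied to the identity map
between the two metrics, the operator $g^{-1}Z_\S^{\dag}g$ is the same for both.
So the average of $g$ over $\Z_k$ also solves (\ref{metric}). With this invariant $g$,
the operator $g^{1/2}Z_\S g^{-1/2}$ is a BPS connection on $\S$ which obeys (\ref{QC}).

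Repeat the construction for $\E/\S$. The number of standard constituents drops at each
step, so we end with a $W$-invariant orthogonal decomposition
\begin{equation} \label{split}
\E=\E_1\oplus\cdots\oplus\E_s,\qquad \mu_1\geq\cdots\geq\mu_s,
\end{equation}
in which $Z$ is upper triangular and each $\E_i$ admits a BPS connection.

Let $\pi_i$ be the projection onto $\E_i$, and put $\Pi_i=\pi_1+\cdots+\pi_i$ and
$b_i=\Pi_iZ(1-\Pi_i)$. From $Z\Pi_i=\Pi_iZ\Pi_i$ we get
\begin{equation}
\Pi_iF\Pi_i=[\Pi_iZ\Pi_i,\Pi_iZ^{\dag}\Pi_i]+b_ib_i^{\dag},\qquad
\Tr\,\Pi_iF=m_1+\cdots+m_i+\|b_i\|^2.
\end{equation}
For a differentiable convex function $f$ we have the operator inequality
$f(F)\geq f(\mu_i)+f'(\mu_i)(F-\mu_i)$. Take its trace against $\pi_i$, sum over $i$,
and sum by parts. This gives
\begin{equation} \label{bound}
\Tr f(F)-\sum_{i=1}^s r_if(\mu_i)\ \geq\
\sum_{i=1}^{s-1}\left(f'(\mu_i)-f'(\mu_{i+1})\right)\|b_i\|^2\ \geq\ 0,
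\end{equation}
which is the inequality of \cite{AB} in our setting. The direct sum of the BPS connections
on the $\E_i$ has $\Tr f(F)=\sum r_if(\mu_i)$. So minimizing over all connections is the
same as minimizing over direct sums of BPS connections.

\section{Ground States} \label{ground}

Call $v=(z,x)\in K$ a root charge if $r>0$ and $x\in\Phi\cup\{0\}$, that is, if $r>0$
and $\chi(v,v)\leq 1$. By Sec.\ref{comp}, every irreducible BPS bundle has a root charge.
Call $v$ a BPS charge if its bundle has a BPS connection. A splitting
$v=v_1+\cdots+v_s$ into BPS charges is stable if
\begin{equation} \label{stable}
\mu_1>\cdots>\mu_s,\qquad \chi(v_i,v_j)=0\quad\mbox{for }i<j.
\end{equation}
In this section we prove the following statements.
\begin{enumerate}
\item[(A)] Every $v$ with $r>0$ has exactly one stable splitting. The corresponding direct
sum of BPS connections minimizes $\Tr f(F)$ for every convex function $f$.
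Every local minimum of (\ref{Ham}) is such a direct sum.
\item[(B)] A charge is BPS if and only if it is a sum of root charges of equal slope.
\item[(C)] If $v$ is not BPS, its ground state is unique up to gauge transformations.
It contains at most $6,8,9,10$ inequivalent irreducible summands for $k=2,3,4,6$.
\end{enumerate}

We begin with existence. Let $f$ be smooth and strictly convex, and bounded below by an
affine function plus $\epsilon t^2$ for some $\epsilon>0$. A bound on $\sum r_if(\mu_i)$
then bounds $\sum m_i^2/r_i$. Consider the splittings of $v$ into root charges which obey
such a bound. Both $r_i$ and $m_i$ are bounded, so only finitely many root charges can
occur. The $r_i$ are then bounded away from zero, so there are only finitely many such
splittings. By (\ref{bound}), $\Tr f(F)$ attains its minimum at a direct sum of BPS
connections. Collect the summands of equal slope, so that $\mu_1>\cdots>\mu_s$.

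Suppose that $0\neq a\in H^1(\E_i,\E_j)$ for some $i<j$. Since $[Z^{\dag},a]=0$, the
connection $Z+ta$ has curvature $F+t^2(aa^{\dag}-a^{\dag}a)$. The energy changes by
\begin{equation} \label{tach}
t^2\left(f'(\mu_j)-f'(\mu_i)\right)\|a\|^2+O(t^4),
\end{equation}
which is negative for small $t$. This is the Nielsen-Olesen tachyon, and it cannot be
present at a minimum. So $H^1(\E_i,\E_j)=0$, and by (V1) the splitting is stable.

Next we prove uniqueness. Take two stable splittings of $v$, and a real number $\lambda$
which is not a slope of either. Let $u$ and $u'$ be the sums of their terms of slope greater
than $\lambda$. Put $w=v-u$, $w'=v-u'$ and $d=u-u'=w'-w$. Stability gives
$\chi(u,w)=\chi(u',w')=0$, and so
\begin{equation} \label{trick}
\chi(d,d)=\chi(u-u',w'-w)=\chi(u,w')+\chi(u',w).
\end{equation}
Both terms on the right are nonpositive by (V1), while the left side is nonnegative.
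Hence both terms vanish and $d\in K_{\rm rad}$. It follows that
\begin{equation}
\chi(u,d)=\chi(u',d)=\chi(d,w)=\chi(d,w')=0.
\end{equation}
Suppose $d\neq 0$. Then $z(d)\neq 0$, and by (\ref{rad}) the vectors
$z(u),z(u'),z(w),z(w')$ are all proportional to $z(d)$. But one of $u,u'$ is nonzero and has
slope greater than $\lambda$, and one of $w,w'$ is nonzero and has slope less than $\lambda$.
This is a contradiction. Thus $u=u'$ for every such $\lambda$, and the splittings agree.

The same splitting is therefore optimal for all $f$ of the kind considered above.
Every convex function is a locally uniform limit of such functions, so it is optimal for
every convex $f$. In particular it minimizes the static Born-Infeld energy, for which
$f(t)=\sqrt{1+\beta^2(t+\g)^2}$ with a constant $\beta$.

Now let $Z$ be a local minimum of (\ref{Ham}). The first variation along $a=[F,Z]$ gives
$[Z,F]=0$. All powers of $F$ then lie in the finite dimensional space $H^0(\E,\E)$, so $F$
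has finite spectrum. Its spectral projections are parallel and split $Z$ into BPS
connections. By (\ref{tach}) this splitting is stable. This completes the proof of (A).

For (B) and (C) we use one observation. Suppose that $s\geq 2$, and let $u$ be a nonzero
sum of charges of irreducible summands of $\E_i$, with repetitions allowed. Then
\begin{equation} \label{notrad}
u\notin K_{\rm rad}.
\end{equation}
Indeed, choose $j\neq i$. Both $H^0$ and $H^1$ vanish from the block of higher slope to the
block of lower slope, and so they vanish for their summands. Hence $\chi(u,v_j)=0$ or
$\chi(v_j,u)=0$. If $u$ were in $K_{\rm rad}$, (\ref{rad}) would force $\mu_i=\mu_j$.

In particular $\chi(v_i,v_i)\geq 1$ for each $i$ when $s\geq 2$. With (\ref{stable}) and (V3)
this gives $\chi(v,v)\geq s\geq 2$. So a root charge has $s=1$ and is BPS, and then so is any
sum of root charges of equal slope. The converse was noted above, and (B) follows.
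Such a sum has at most $\gcd(n,m)$ terms, so a BPS charge has $|x|\leq\sqrt2\gcd(n,m)$.
For given $(n,m)$ all but finitely many sectors are therefore non-BPS.

To prove (C), take two ground states with $s\geq 2$. By (A) their blocks $\E_i$ and $\E_i'$
have the same charge. Remove from these blocks, in pairs, the irreducible summands which are
gauge equivalent. The two remainders have a common charge $u$, and $H^0$ vanishes between
them. So $\chi(u,u)\leq 0$ and $u\in K_{\rm rad}$, and (\ref{notrad}) forces $u=0$.
The two ground states are gauge equivalent.

Finally, the charges of the inequivalent irreducible summands are linearly independent.
An integer relation among them would equate two sums with positive coefficients and no
common summand. Grouped by slope, these are two stable splittings of one charge, so they
agree slope by slope. The argument just given shows that each part is zero. The number of
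inequivalent summands is thus at most the rank of $K$.

\section{Non-BPS Spectrum} \label{spec}

By (A), the minimum of $\Tr F^2$ in the sector $v$ is
\begin{equation} \label{Esum}
E(v)=\sum_{i=1}^s\frac{m_i^2}{r_i},\qquad
\Delta(v)=E(v)-\frac{m^2}{r}=\sum_{i=1}^s r_i(\mu_i-\mu)^2,
\end{equation}
summed over the stable splitting. We now derive a formula which does not require knowing
the splitting.

Taking direct sums shows that $E(v+v')\leq E(v)+E(v')$. Multiplying a stable splitting by a
positive integer $N$ gives a stable splitting, so $E(Nv)=NE(v)$. Hence $E$ extends to a
homogeneous convex function on the rational points of the open half-space $r>0$ in
$K\otimes\R$. It is bounded on rational simplices, and so it is locally Lipschitz and extends
to a convex function on the whole half-space.

At each $v$ this function has a supporting linear function $L$, with $L\leq E$ and
$L(v)=E(v)$. By (B) it satisfies
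\begin{equation} \label{feas}
L(\a)\leq m(\a)^2/r(\a)\qquad\mbox{for all root charges }\a.
\end{equation}
Conversely, any linear $L$ obeying (\ref{feas}) has $L(v)\leq E(v)$, as one sees by summing
over the irreducible summands of the ground state. So $E(v)$ is the maximum of $L(v)$
subject to (\ref{feas}).

Write $L=2\lambda m-\kappa r+y\cdot x$ with $y\in Q\otimes\R$. The root charges with $x=0$ have
slopes which are dense in $\R$. For them (\ref{feas}) says $2\lambda\mu-\kappa\leq\mu^2$, which
is therefore equivalent to $\kappa\geq\lambda^2$. So we can put $\lambda={\rm Re}\,\tau$ and
$\kappa=|\tau|^2$ with $\tau\in\C$, and then
\begin{equation}
L(v)=\frac{m^2}{r}-\frac{|m-\tau r|^2}{r}+y\cdot x.
\end{equation}
The remaining conditions in (\ref{feas}) read $y\cdot\rho\leq\varphi_\tau(\rho)$ for all
$\rho\in\Phi$, where
\begin{equation}
\varphi_\tau(\rho)=\inf\left\{\frac{|m'-\tau r'|^2}{r'}:\
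(n',m')\equiv h(\rho)\ {\rm mod}\ k,\ \ r'=n'-\th m'>0\right\}.
\end{equation}
They define a bounded polytope containing the origin, with support function
\begin{equation} \label{Ntau}
N_\tau(x)=\max\{y\cdot x:\ y\cdot\rho\leq\varphi_\tau(\rho)\mbox{ for all }\rho\in\Phi\}.
\end{equation}
Maximizing over $y$ and then over $\tau$ gives the spectrum
\begin{equation} \label{Delta}
\Delta(v)=\max_{\tau\in\C}\left(N_\tau(x)-\frac{|m-\tau r|^2}{r}\right),
\end{equation}
as stated in (\ref{main}). On the torus itself ($k=1$) we have $Q=0$ and $\Delta=0$, and
(\ref{main}) reduces to the magnetic term of \cite{Ho}.

For $k=2$, $N_\tau(x)$ is the maximum of $\sum|x_i|y_i$ over $y_i\geq 0$ with
$y_i+y_j\leq\varphi_\tau(e_i+e_j)$ for $i\neq j$. By (\ref{chi2}), stability means
$x(v_i)\cdot x(v_j)=|z(v_i)\wedge z(v_j)|$ for $i\neq j$. As an example take $0<\th<1$,
$z=(2,0)$ and $x=2\rho$ for a root $\rho$. Then
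\begin{equation}
\begin{array}{lll}
h(\rho)=(1,0): & v=2\,(1,0;\rho), & \Delta=0,\\[2pt]
h(\rho)=(1,1): & v=(1,1;\rho)+(1,-1;\rho), & \Delta=2/(1-\th^2),\\[2pt]
h(\rho)=(0,1): & v=(2,1;\rho)+(0,-1;\rho), & \Delta=2/(\th(2-\th)).
\end{array}
\end{equation}
The last sector has no classical counterpart, and its energy diverges as $\th\rightarrow 0$.

We next check the duality. Let $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$
be in $SL(2,\Z)$, with its sign chosen so that $\sigma=C\th+D>0$. Act on $K$ by a
corresponding automorphism from Sec.\ref{class}, and let
\begin{equation}
\th\rightarrow\frac{A\th+B}{C\th+D},\qquad
\g\rightarrow\sigma^2\g-\sigma C,\qquad
R\rightarrow\sigma^{-1/3}R,\qquad V\rightarrow\sigma^{-4/3}V.
\end{equation}
For $\th\rightarrow-1/\th$ these are the rules of \cite{Ho}. For every charge one finds
\begin{equation}
r\rightarrow r/\sigma,\qquad \mu\rightarrow\sigma^2\mu+\sigma C.
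\end{equation}
Root charges, the order of slopes and the index are all preserved. By (B), stable splittings
are mapped to stable splittings. Each term $r_i(\mu_i+\g)^2$ is multiplied by $\sigma^3$, and
$RV^2$ by $\sigma^{-3}$. So $H$ is invariant in every sector, and so is the energy of each
constituent. This agrees with the Morita equivalence of the orbifolds \cite{KS2,BCHL}.

Now fix $(n,m)$ and let the twisted charge become large. Let $p_j/q_j$ be the convergents of
the continued fraction of $\th$, and define
\begin{equation}
G(t)=t\,q_j^2\,q_{j+1}\qquad\mbox{for }q_j\leq t<q_{j+1}.
\end{equation}
This is an increasing function. We claim that there are constants $c_1,c_2>0$, depending on
$k$, $\th$ and $(n,m)$, such that for all large $|x|$
\begin{equation} \label{growth}
c_1\,G(c_1|x|)\ \leq\ \Delta\ \leq\ c_2\,G(c_2|x|).
\end{equation}
Let $z_j=\pm(p_j,q_j)$, with the sign chosen so that $\eta_j=r(z_j)>0$. We use the standard
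bounds $1/(2q_{j+1})<\eta_j<1/q_{j+1}$.

For the lower bound, note that the ground state has at least $|x|/\sqrt2$ irreducible summands.
Their dimensions add up to $r$, so at least half of them have $r'\leq\epsilon=2\sqrt2\,r/|x|$.
Choose $j$ with $q_j\leq 1/(2\epsilon)<q_{j+1}$. If such a summand has $z'=lz_j$, then
$m'^2/r'=lq_j^2/\eta_j\geq q_j^2q_{j+1}$. Otherwise
\begin{equation}
1\leq|z'\wedge z_j|\leq r'q_j+|m'|\eta_j\leq\tfrac12+|m'|\eta_j.
\end{equation}
Then $|m'|\geq q_{j+1}/2$, and $m'^2/r'\geq q_{j+1}^2/(4\epsilon)\geq q_j^2q_{j+1}/2$.
Summing, $E(v)\geq|x|\,q_j^2q_{j+1}/(4\sqrt2)$. Since $m^2/r$ is fixed, this gives the left
inequality in (\ref{growth}).

For the upper bound we use (\ref{span}). For any $j$ we can write $x=\sum t_\rho\rho$ over
$\rho\in\Phi(z_j)$, with real $t_\rho\geq 0$ and $\sum t_\rho\leq c_0|x|$. The constant $c_0$
is independent of $j$, because only finitely many sets $\Phi(z_j)$ occur. For each such $\rho$
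choose $1\leq l_\rho\leq k$ so that $(l_\rho z_j,\rho)$ is a root charge. Then
\begin{equation}
v=\sum_\rho t_\rho\,(l_\rho z_j,\rho)+(z_*,0).
\end{equation}
Take $j$ with $q_j\leq 2kc_0|x|/r<q_{j+1}$. The remainder then has $r_*\geq r/2$ and
$|m_*|\leq|m|+kc_0|x|q_j$. By convexity of $E$,
\begin{equation}
E(v)\leq 2kc_0|x|\,q_j^2q_{j+1}+\frac2r\left(|m|+kc_0|x|q_j\right)^2.
\end{equation}
As $|x|$ is at most a constant times $q_{j+1}$, the second term is at most a constant times
the first. This proves (\ref{growth}).

The allowed values of $|x|$ have bounded gaps, so we may evaluate (\ref{growth}) near either
end of each interval $[q_j,q_{j+1})$. It follows that $\Delta/|x|^4$ stays between two positive
constants exactly when $q_{j+1}/q_j$ is bounded, that is, when $\th$ is badly approximable.
In general let $\nu=1+\limsup(\log q_{j+1}/\log q_j)$ be the irrationality exponent of $\th$.
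On each interval $\log G(t)/\log t$ decreases from $3+\log q_{j+1}/\log q_j$ to
$2+2\log q_j/\log q_{j+1}$. Therefore
\begin{equation}
\limsup_{|x|\rightarrow\infty}\frac{\log\Delta}{\log|x|}=\nu+2,\qquad
\liminf_{|x|\rightarrow\infty}\frac{\log\Delta}{\log|x|}=2+\frac{2}{\nu-1}.
\end{equation}
Both exponents equal $4$ for almost every $\th$. For a Liouville number they are $\infty$ and $2$.

The spectrum extends to orientifolds \cite{HW,HW2,Kim}, in which reflections or glide reflections
of the plane are combined with transposition of the matrices. Such an element is represented by
an antiunitary operator $J$ on $\E$. It normalizes the group generated by $U_\ell$, $W$ and the
phases, and $J^2$ lies in this group. The additional quotient condition is
\begin{equation} \label{J}
J^{-1}ZJ=\zeta Z+\xi,\qquad |\zeta|=1,\quad \xi\in\C.
\end{equation}
We allow $k=1$ here, where $Q=0$ and the previous sections hold trivially. This covers all the
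plane crystallographic groups.

The condition (\ref{J}) leaves $F$ invariant, and $J$ preserves the submodule $\S$ of
Sec.\ref{quant}. The metric in (\ref{metric}) can be averaged over the full point group.
So (\ref{bound}) holds with BPS connections which obey (\ref{J}), and by the finiteness argument
of Sec.\ref{ground} the minimum is attained at a direct sum of these. The map
$a\rightarrow\zeta^{-1}J^{-1}aJ$ is an antilinear involution of $H^1(\E_i,\E_j)$.
If this space is nonzero, the involution has a nonzero fixed vector, which is a tachyon
compatible with (\ref{J}). The minimum therefore again corresponds to the stable splitting.
We conclude that on every orientifold bundle the lowest energy is (\ref{main}), evaluated on the
underlying orbifold charge.

All our results concern the classical energy, and we have assumed that $\th$ is irrational.
Non-BPS energies are not protected by supersymmetry, and we have not computed their quantum
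corrections. The method is also tied to two dimensions, where a solution of the field equation
is a sum of BPS connections. It would be interesting to know what replaces the stable splitting
on the quantum orbifolds of $T^4$.

\end{document}
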